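# A short proof that groups of finite exponent have continuum many Dehn spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osin and Rybak proved that there are $2^{\aleph_0}$ finitely generated groups of finite exponent with pairwise incomparable Dehn spectra, and hence $2^{\aleph_0}$ quasi-isometry classes of such groups. We give a short proof of their theorem, for the same exponents and any number $r\ge2$ of generators, with explicit presentations. The idea is that a linear isoperimetric inequality confines certain central subgroups to a small ball, which they have too many elements to fit into. The proof uses no hyperbolicity, no distortion estimates and no descriptive set theory.

## 1. Introduction

Let $G$ be a group with a finite generating set $X$, and let $F$ be the free group on $X$. We write $\|w\|$ for the length of a word or path, and $|g|$ for the word length of $g\in G$. Let $S_m$ be the set of words of length at most $m$ that are trivial in $G$. Let $\operatorname{Area}_m(w)$ be the least number of conjugates of elements of $S_m$ whose product equals $w$ in $F$, or $\infty$ if there is no such product. The *Dehn spectrum* of $G$, introduced in [OR], is
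$$f_G(k,m,n)=\max\{\operatorname{Area}_m(w):\ \operatorname{Area}_k(w)<\infty,\ \|w\|\le n\},$$
defined for positive integers $k,m,n$ with $m\ge k$. It is non-decreasing in $k$ and $n$ and non-increasing in $m$. One writes $f\preccurlyeq g$ if, for some positive integer $C$,
$$f(k,Cm,n)\le C\,g(Ck,m,Cn)+Cn/m+C\qquad\text{whenever } m\ge Ck. \tag{1}$$

### Previous results

Continuum many quasi-isometry classes of finitely generated groups were first constructed by Grigorchuk [Gr]. Bowditch [Bo] gave small cancellation examples, and Minasyan, Osin and Witzel [MOW] gave a general method based on descriptive set theory. For finite exponent, the result is due to Osin and Rybak.

**Theorem** ([OR, Theorems 1.14 and 5.18]). *For all $r\ge4$, $p\ge2$ and all sufficiently large odd $N$, there are $2^{\aleph_0}$ $r$-generated groups of exponent $Np$ with pairwise incomparable Dehn spectra. In particular, there are $2^{\aleph_0}$ quasi-isometry classes of such groups.*

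To our knowledge, theirs is the only proof in the literature.

### The result proved here

Fix integers $r,p\ge2$ and a sufficiently large odd $N$. The bound on $N$ does not depend on $r$ or $p$. Let
$$B=\langle X\mid A^N\ (A\in\mathcal P)\rangle,\qquad \#X=r,$$
be Olshanskii's presentation of the free Burnside group of exponent $N$, recalled in Section 3. Let $T=\{3,6,720,\dots\}$, where each term is the factorial of the preceding one. For $I\subseteq T$ put
$$G_I=\big\langle X\ \big|\ A^N\ \ (\|A\|\notin I);\quad A^{Np},\ [A^N,x]\ \ (\|A\|\in I,\ x\in X)\big\rangle,$$
where $A$ ranges over $\mathcal P$.

**Main Theorem.**

*(a) If $I\neq\emptyset$, then $G_I$ has exponent exactly $Np$.*

*(b) If $I\setminus J$ is infinite, then $f_{G_I}\not\preccurlyeq f_{G_J}$.*

*(c) $G_I$ and $G_J$ are quasi-isometric if and only if the symmetric difference $I\triangle J$ is finite.*

*In particular, there are $2^{\aleph_0}$ $r$-generated groups of exponent $Np$ that have pairwise incomparable Dehn spectra and are pairwise non-quasi-isometric.*

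### What is new

As in [OR], the groups are central extensions of $B$, and the loops that are hard to fill are commutators with central elements. The four main steps of the proof are replaced as follows.

| Step | In [OR] | Here |
|---|---|---|
| Upper bound for $B$ | Hyperbolicity constants of the approximating groups, by a case analysis of quadrilaterals and hexagons; then fillings in hyperbolic graphs | One cut and induction on length (Lemma 3) |
| Long central elements | Surgery on diagrams, the $n^{19/12}$ bound of [GI], and exponential sets of aperiodic small cancellation words | Pigeonhole, after a count of relators (Lemma 4) |
| Lower bound on area | A detour theorem based on an area lemma of Olshanskii, and two projections that require $r\ge4$ | A discrete line integral (Lemma 2) |
| Continuum many groups | The space of marked groups, $F_\sigma$ quasi-orders, the theorems of Baire and Mycielski | The sparse set $T$ |

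The explicit family and the classification (c) are also new. The case $r\ge2$ is mentioned in [OR] as needing a slightly longer argument; here it needs nothing extra. The sharp estimate $f_B\sim n/m$ of [OR] is neither used nor reproved.

The theorem implies the negative solution of the Burnside problem, so some input about $B$ is unavoidable. Ours consists of standard facts from Olshanskii's book [O], stated in Section 3. All of them are also used in [OR]. No result of [OR] is used.

## 2. Two lemmas on arbitrary groups

The area of a loop in the Cayley graph is the area of its label. Thus $\operatorname{Area}_m(c)\le t$ means that, up to backtracking, $c$ is a product of at most $t$ paths $qc'q^{-1}$, where each $c'$ is a loop of length at most $m$.

The first lemma is the usual proof of quasi-isometry invariance, as in [OR], with the constants recorded.

**Lemma 1.** *Let $L$ be a positive integer. Let $\varphi\colon G\to H$ and $\psi\colon H\to G$ be $L$-Lipschitz maps between finitely generated groups, with $d(\psi\varphi(g),g)\le L$ for all $g\in G$. Then for $m\ge Lk$,*
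$$f_G\big(k,(L+1)^2m,n\big)\le f_H(Lk,m,Ln)+\lceil n/m\rceil .$$
*In particular, if $G$ and $H$ are quasi-isometric, then $f_G\preccurlyeq f_H$ and $f_H\preccurlyeq f_G$.*

*Proof.* Extend $\varphi$ and $\psi$ to paths by sending each edge to a geodesic, and the reverse edge to the reverse geodesic. The extended maps respect products and backtracking, and multiply lengths by at most $L$.

Let $c$ be a loop in $G$ with $\|c\|\le n$ and $\operatorname{Area}_k(c)<\infty$. Then $\|\varphi c\|\le Ln$ and $\operatorname{Area}_{Lk}(\varphi c)<\infty$. Hence
$$\operatorname{Area}_{Lm}(\psi\varphi c)\le\operatorname{Area}_m(\varphi c)\le f_H(Lk,m,Ln).$$
Divide $c$ into at most $\lceil n/m\rceil$ arcs of length at most $m$. Join each division point $g$ to $\psi\varphi(g)$ by a path of length at most $L$. This connects $c$ to $\psi\varphi c$ by a ladder of at most $\lceil n/m\rceil$ loops, each of length at most $m+L^2m+2L\le(L+1)^2m$. ∎

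The second lemma is the heart of the proof. It uses the standard device of bounding area from below by integrating $v\,dh$ for Lipschitz functions $v$ and $h$ (compare [AK]).

**Lemma 2.** *Let $G$ be $r$-generated, and let $Y$ be a central subgroup of infinite index, generated by elements of length at most $k$. Suppose that $m\ge 2k+2$ and*
$$f_G(2k+2,m,n)\le\lambda n\quad\text{for all } n.$$
*Then $|z|\le2\lambda m^2$ for every $z\in Y$. Consequently $\#Y\le(2r+1)^{2\lambda m^2}$.*

*Proof.* Represent $z\in Y$ by a word $y$ that is a concatenation of words of length at most $k$, each representing an element of $Y$. The commutator of such a word with a generator lies in $S_{2k+2}$. So $y$ is central in $F$ modulo the normal closure of $S_{2k+2}$.

Let $w$ be a word of length $t$ that is geodesic in the infinite group $G/Y$. Let $1=g_0,\dots,g_t\in G$ be the values of its prefixes. Let $c$ be the loop at $1$ labelled $wyw^{-1}y^{-1}$. Then $\operatorname{Area}_{2k+2}(c)<\infty$, so by hypothesis
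$$\operatorname{Area}_m(c)\le2\lambda(t+\|y\|). \tag{2}$$

Define two $1$-Lipschitz functions on $G$:
$$h(g)=|gY|_{G/Y},\qquad v(g)=\min\big\{|z|/2,\ d(g,\{g_0,\dots,g_t\})\big\}.$$
We have $h(g_i)=h(zg_i)=i$, so $d(zg_i,g_j)\ge|i-j|$. As $z$ is central,
$$|z|=d(zg_i,g_i)\le d(zg_i,g_j)+|i-j|\le2\,d(zg_i,g_j).$$
Thus $v(g_i)=0$ and $v(zg_i)=|z|/2$ for all $i$.

For a path $q$ with successive vertices $x_0,\dots,x_s$, put
$$\omega(q)=\sum_{i=1}^s\frac{v(x_{i-1})+v(x_i)}2\,\big(h(x_i)-h(x_{i-1})\big).$$
This is additive under concatenation and changes sign under reversal. If $q$ is a loop, subtracting the constant $v(x_0)$ from $v$ does not change $\omega(q)$. If moreover $\|q\|\le m$, then $|v-v(x_0)|\le m/2$ on $q$, so $|\omega(q)|\le m^2/2$. It follows that
$$|\omega(c)|\le\tfrac12m^2\operatorname{Area}_m(c). \tag{3}$$

Now compute $\omega(c)$. The side $g_0,\dots,g_t$ contributes $0$. The side $zg_t,\dots,zg_0$ contributes $-t|z|/2$. Each of the other two sides contributes at most $\|y\|\,|z|/2$ in absolute value. By (2) and (3),
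$$(t-2\|y\|)\,|z|/2\le\lambda m^2(t+\|y\|).$$
Divide by $t$ and let $t\to\infty$ to get $|z|\le 2\lambda m^2$. Finally, a ball of radius $R$ in $G$ has at most $(2r+1)^R$ elements. ∎

## 3. Two lemmas on the free Burnside group

### The facts we quote

In [O, §§18–19] Olshanskii constructs a set $\mathcal P$ of words, called *periods*. They are nonempty, cyclically reduced, and not proper powers. Let $K$ be the normal closure in $F$ of $\{A^N:A\in\mathcal P\}$. Then $B=F/K$ is the free Burnside group of rank $r$ and exponent $N$, and it is infinite. Let $K_k$ be the normal closure of $\{A^N:A\in\mathcal P,\ \|A\|\le k\}$.

Every word in $K_k$ bounds a reduced van Kampen diagram over the relators $A^N$ with $\|A\|\le k$. Reduced diagrams are A-maps [O, Lemma 19.4], so the results of [O, §§15–17] apply to them. These involve small positive parameters $\beta,\gamma,\varepsilon,\zeta$, all less than $1/100$, and $N$ is so large that $\varepsilon N\ge8$. We use four facts.

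**(O1)** [O, Corollary 31.1] The group $K/[K,F]$ is free abelian, and the images of the words $A^N$, $A\in\mathcal P$, form a basis.

**(O2)** [O, Theorem 16.2] Every nonempty cyclically reduced word in $K$ has a cyclic shift that contains $A^7$ or $A^{-7}$ as a subword, for some period $A$. (The theorem gives a subword of length at least $\varepsilon N\|A\|$ of a cyclic shift of $A^{\pm N}$.)

**(O3)** [O, Corollary 17.1] Each cell $\Pi$ of a reduced diagram $\Delta$ satisfies $(1-\beta)\|\partial\Pi\|<\|\partial\Delta\|$. Hence every word of length at most $k$ in $K$ lies in $K_k$.

**(O4)** [O, Corollary 16.1, Lemmas 15.3 and 15.4] Let $\Delta$ be a reduced diagram with boundary $q_1q_2$, whose label is nontrivial in $F$. Then there is a cell $\Pi$, of perimeter $P>0$ say, with a contiguity subdiagram to $q_i$ for one or both of $i=1,2$. This subdiagram is bounded by an arc $\pi_i$ of $\partial\Pi$, an arc $u_i$ of $q_i$, and two side arcs joining the ends of $u_i$ to the ends of $\pi_i$. Moreover:

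- $\sum_i\|\pi_i\|>(1-\gamma)P$;
- each side arc has length less than $\zeta P$;
- if $\|\pi_i\|\ge\varepsilon P$, then $\|\pi_i\|<(1+2\beta)\|u_i\|$.

### A linear isoperimetric inequality

Induction on the perimeter using such a cell is a familiar technique (compare [GI]). Here we do not remove the cell. We use it only to find one short cut.

**Lemma 3.** *$f_B(k,4Nk,n)\le n$ for all $k$ and $n$.*

*Proof.* Put $\ell=Nk$. By (O3), every word with finite $\operatorname{Area}_k$ lies in $K_k$. So it suffices to prove that every word $w\in K_k$ of length $n$ satisfies
$$\operatorname{Area}_{4\ell}(w)\le\max\{1,\,n-2\ell\}.$$
We use induction on $n$. The claim is clear if $n\le4\ell$ or if $w$ is trivial in $F$.

Otherwise, take a reduced diagram $\Delta$ for $w$ over the relators $A^N$ with $\|A\|\le k$. Split its boundary into two arcs $q_1,q_2$, each of length at least $2\ell$, and apply (O4). Put $D=3P/4$, so that $D<\ell$. Then
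$$\sum_i\|u_i\|\ge\frac{1-\gamma-2\varepsilon}{1+2\beta}\,P>D.$$
Mark the ends of the arcs $u_i$. Any two marked points are joined in $\Delta$, along side arcs and $\partial\Pi$, by a path of length at most $(\frac12+2\zeta)P<D$.

We claim that some two marked points divide $\partial\Delta$ into two arcs, each of length at least $D$.

- If some $\|u_i\|\ge D$, take the ends of $u_i$. The complementary arc contains $q_{3-i}$, so it is long enough.
- Otherwise both $u_1$ and $u_2$ are present, and the two gaps between them have total length greater than $n-2D>2D$. Take the ends of the longer gap. The complementary arc contains $u_1$ and $u_2$, so it is long enough.

Cut $\Delta$ along a path of length less than $D$ between these two points. This writes a cyclic shift of $w$, in $F$, as a product of two words in $K_k$ whose lengths satisfy
$$n_1<n,\qquad n_2<n,\qquad n_1+n_2\le n+2\ell .$$
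By induction,
$$\operatorname{Area}_{4\ell}(w)\le\max\{1,n_1-2\ell\}+\max\{1,n_2-2\ell\}.$$
The right side equals $2$, or $1+n_i-2\ell$ for some $i$, or $n_1+n_2-4\ell$. Each of these is at most $n-2\ell$. ∎

### There are exponentially many periods

Let $\mathcal P_j$ be the set of periods of length $j$.

**Lemma 4.** *$\#\mathcal P_j\ge\frac12(3/2)^{j-3}$ for all $j\ge3$.*

*Proof.* Fix distinct $a,b\in X$. Call a positive word in $a,b$ *good* if it contains no fifth power of a nonempty word. Let $c_n$ be the number of good words of length $n$. It is classical that $c_n$ grows exponentially [Br]. For completeness we show by induction that $c_{n+1}\ge\frac32c_n$, using the counting method of [R]; the same computation appears in [Ca].

Append a letter to a good word of length $n$. If the result is not good, it ends in a fifth power $V^5$. It is then determined by $s=\|V\|$ and its good prefix of length $n+1-4s$. So, by the induction hypothesis,
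$$c_{n+1}\ge2c_n-\sum_{1\le s\le (n+1)/5}c_{n+1-4s}\ge c_n\Big(2-\sum_{s\ge1}(2/3)^{4s-1}\Big)=\Big(2-\frac{24}{65}\Big)c_n\ge\frac32c_n .$$
Since $c_0=1$, we get $c_n\ge(3/2)^n$.

For a good word $u$ of length $j-3$, consider the cyclically reduced word $W=b\,u\,b\,a^{-1}$. Since $W^N\in K$, fact (O2) shows that a power of $W$ contains $V^7$, where $V=A^{\pm1}$ for some period $A$.

The word $V$ contains the letter $a^{-1}$. Otherwise $V^7$ would lie inside $bub$, and $V^5$ inside $u$. Consecutive copies of $V$ therefore give two occurrences of $a^{-1}$ at distance $\|V\|$, so $j$ divides $\|V\|$. Thus $V$ is a power of a cyclic shift of $W$. As $V$ is not a proper power, it is a cyclic shift of $W$.

Hence $A\in\mathcal P_j$, and $V$ determines $u$. This gives $2\,\#\mathcal P_j\ge c_{j-3}$. ∎

## 4. Proof of the Main Theorem

All the words $A^N$ are central in $G_I$, so $G_I$ is a quotient of $F/[K,F]$. By (O1), it is a central extension
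$$1\to Z_I\to G_I\to B\to1,\qquad Z_I=\bigoplus_{\|A\|\in I}\mathbb Z/p, \tag{4}$$
where the summand indexed by the period $A$ is generated by $A^N$.

**Proof of (a).** By (4), $G_I$ satisfies the law $g^{Np}=1$. By Lemma 4 there is a period $A$ with $\|A\|\in I$. Let $e$ be its order in $B$. Then $A^N=(A^e)^{N/e}$ is a basis element of $K/[K,F]$, so $e=N$. Hence $A$ has order $Np$ in $G_I$.

**Proof of (b).** Suppose that $I\setminus J$ is infinite and that (1) holds for $f=f_{G_I}$ and $g=f_{G_J}$, with constant $C$. Let $j\in I\setminus J$ be large compared with $r,p,N$ and $C$. We first show that
$$f_{G_J}(j^2,j^6,n)\le2jn\qquad\text{for all } n. \tag{5}$$

Put $J'=J\cap[1,j)$. Since $j\notin J$, the sets $J$ and $J'$ agree below $j!$, and $j!>j^6$. By (O3), the image in $K/[K,F]$ of a word in $K$ of length at most $j^6$ involves only periods of length at most $j^6$. So $G_J$ and $G_{J'}$ have the same set $S_{j^6}$. The left side of (5) depends only on this set, so it suffices to prove (5) for $G_{J'}$.

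Write $j=i!$, where $i$ is the preceding term of $T$. The abelian group $Z_{J'}$ is generated by at most $(2r+1)^i$ elements, each of order $p$ and of length at most $Ni$. So every element of $Z_{J'}$ has length at most
$$pNi\,(2r+1)^i<i!=j.$$
Therefore the projection $\varphi\colon G_{J'}\to B$ and any set-theoretic section $\psi$ satisfy the hypotheses of Lemma 1 with $L=j$. By Lemmas 1 and 3,
$$f_{G_{J'}}\big(j^2,\ (j+1)^2\cdot4Nj^3,\ n\big)\le f_B(j^3,4Nj^3,jn)+n\le2jn .$$
Since $(j+1)^2\cdot4Nj^3\le j^6$, this proves (5).

Now apply (1) with $k=2Nj+2$ and $m=j^6$. As $Ck\le j^2$, inequality (5) gives
$$f_{G_I}(2Nj+2,\ Cj^6,\ n)\le2C^2jn+Cn+C\le4C^2jn\qquad\text{for all } n.$$
Let $Y\le G_I$ be generated by the elements $A^N$ with $A\in\mathcal P_j$. These have length at most $Nj$. Since $j\in I$, (4) shows that $Y$ is a central subgroup of infinite index and of order $p^{\#\mathcal P_j}$. Lemma 2, with $\lambda=4C^2j$ and $m=Cj^6$, yields
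$$p^{\#\mathcal P_j}\le(2r+1)^{8C^4j^{13}}.$$
For large $j$ this contradicts Lemma 4.

**Proof of (c).** If $I\triangle J$ is infinite, then $G_I$ and $G_J$ are not quasi-isometric, by (b) and Lemma 1. If it is finite, both groups are quotients of $G_{I\cup J}$ by finite normal subgroups, so they are quasi-isometric.

**The continuum family.** Identify the countable set $T$ with the set of finite binary strings. For an infinite binary sequence $\xi$, let $I(\xi)\subseteq T$ be the set of its finite prefixes. If $\xi\ne\eta$, then $I(\xi)\setminus I(\eta)$ and $I(\eta)\setminus I(\xi)$ are both infinite. By (a)–(c), the $2^{\aleph_0}$ groups $G_{I(\xi)}$ are $r$-generated of exponent $Np$, have pairwise incomparable Dehn spectra, and are pairwise non-quasi-isometric. ∎
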